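# Nonparametric estimation of the jump rate of a piecewise deterministic Markov process from discrete and noisy observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the jump rate $\lambda$ of a $d$-dimensional piecewise deterministic Markov process (PDMP) whose jump times and locations are not observed. The data are $n$ positions, recorded with step $\Delta$ up to time $T=n\Delta$. For a class of growth-fragmentation processes with known transition measure and $\alpha$-Hölder jump rate, we prove that the minimax quadratic risk has exact order
$$T^{-\frac{2\alpha}{2\alpha+d}}+\min\Big(\Delta^{2\alpha},\,n^{-\frac{2\alpha}{2\alpha+d+2}}\Big),$$
uniformly from high to low frequency. Bounded measurement errors of size $\sigma$ add a term $(\sigma^2\Delta)^\alpha$, which is optimal up to an arbitrarily small power of $T$. If the transition measure is unknown, $\lambda$ is not identifiable at a fixed step, and for $\alpha\ge1$ the noiseless rate is $T^{-2\alpha/(2\alpha+d)}+\Delta^{2\alpha}$. For the TCP process, on the contrary, the continuous-time rate is attained at every step.

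*Keywords:* piecewise deterministic Markov processes, discrete observations, minimax rates, aliasing, measurement errors.

*Mathematics Subject Classification:* 62G05, 62M05, 62C20, 60J25.

## 1 Introduction

Piecewise deterministic Markov processes were introduced by Davis [5]. Such a process follows a flow $\phi$, jumps at a rate $\lambda(x)$ depending on its position, and is then relocated according to a transition measure $Q(x,dz)$. In applications the flow is usually known, and $\lambda$ describes the mechanism under study.

Two examples will guide us. In the TCP model, the size of a transmission window grows linearly and is multiplied by a known $\kappa\in(0,1)$ at each failure. In the bacterial model, the size of a cell grows exponentially and is multiplied by a random fraction at each division.

The nonparametric theory has been developed for data that contain all jump times and locations. Estimators were studied by Fujii [10], Azaïs, Dufour and Gégout-Petit [2], Azaïs and Muller-Gueudin [3] and Krell [16]. Krell and Schmisser [17] built an adaptive estimator in dimension one, whose risk is within a squared logarithm of the classical minimax rate.

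Real trajectories are recorded on a time grid and with errors. Bacteria, for instance, are photographed every few minutes. Doumic and Hoffmann [7] call for methods for lineages in which the divisions cannot be located. Azaïs and Denis [1] describe noisy observation on a grid as probably the most challenging scheme for a PDMP. Particular partially observed models have been treated (see [4]), but we know of no minimax result for this scheme, even without noise. The nearest results concern other experiments. Recovering a division rate from the stationary size distribution is an inverse problem of order one (Perthame and Zubelli [20], Doumic et al. [8]). Sampling at low frequency also slows down estimation for scalar diffusions (Gobet, Hoffmann and Reiß [11]).

This article determines the cost of not seeing the jumps. Consider the class of Assumptions (S) and (M) below, which contains the bacterial model simulated in [17]. Without noise, the minimax quadratic risk has three regimes.

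| Sampling step | Minimax risk |
|---|---|
| $\Delta\le T^{-1/(2\alpha+d)}$ | $T^{-2\alpha/(2\alpha+d)}$ |
| $T^{-1/(2\alpha+d)}\le\Delta\le T^{-1/(2\alpha+d+1)}$ | $\Delta^{2\alpha}$ |
| $\Delta\ge T^{-1/(2\alpha+d+1)}$ | $n^{-2\alpha/(2\alpha+d+2)}$ |

The first rate is that of continuous observation. The second is a plateau, on which a longer record does not improve the order of the risk. The third is that of an inverse problem of order one. Measurement errors of size $\sigma$ limit the resolution to about $\sigma\sqrt\Delta$, so that polynomial rates remain possible with a fixed noise level. The transition measure matters in both directions. If it is unknown, the plateau never ends. For the TCP process, there is no plateau.

The plateau comes from aliasing. The probability of not jumping during one step depends only on the integral of $\lambda$ over that step, and so ignores $\Delta$-periodic perturbations of mean zero. The same obstruction occurs in boxcar deconvolution (Johnstone and Raimondo [15]). The lower bound requires showing that the steps containing jumps reveal very little of such a perturbation either. We do this by integrating by parts in the hidden jump times.

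For the upper bounds, we average the observations along stretches without jumps and fit local polynomials. Resolutions finer than $\Delta$ are reached through a balance equation for the law of the process at the end of such a stretch. Moment equations derived from the generator go back to Hansen and Scheinkman [13]. Unbiased substitutes for the moments of a local polynomial fit were used by Delaigle, Fan and Carroll [6] in regression with errors in variables.

Our results have limits. The errors are bounded, have a known law, and are smaller than the jumps. The noise term is determined only up to a factor $T^\varepsilon$, and adaptation to $\alpha$ is obtained at the price of one logarithm. Without Assumption (M), the two bounds differ in part of the range of $\Delta$.

Section 2 describes the model. The estimators and the results are in Section 3, the proofs in Section 4, and the technical proofs in the Appendix.

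## 2 PDMP

We write $e$ for the first basis vector of $\mathbb R^d$, $\partial$ for the derivative in that direction, and $|\cdot|$ for the maximum norm. Let $\alpha>0$ and $r=\lceil\alpha\rceil-1$. The norm of $H^\alpha(D)$ is the sum of the suprema on $D$ of the derivatives of order at most $r$ and of the $(\alpha-r)$-Hölder constants of those of order $r$.

**Assumption A1.** The state space is a Borel set $E\subset\mathbb R^d$, the flow is $\phi(x,t)=x+te$, and $X_0=x_0$. The rate $\lambda$ is measurable and bounded on bounded sets, and the process does not explode.

For an increasing one-dimensional flow, as in [17], this form of $\phi$ is only a choice of coordinate. In the bacterial model with unit growth rate, that coordinate is the logarithm of the size. We denote by $P_t$ the transition kernel and by $\mathcal Af=\partial f+\lambda(Qf-f)$ the generator.

We estimate $\lambda$ on a compact cube $I$, contained in the interior of a compact cube $J\subset E$. Let $I_s$ be the closed $s$-neighbourhood of $I$, and fix $\tau_0\in(0,1]$ with $I_{6\tau_0}\subset J$.

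**Assumption A2.** For a constant $L$, we have $\|\lambda\|_{H^\alpha(J)}\le L$. There is an invariant probability $\rho$, with $\rho\ge L^{-1}\mathrm{Leb}$ on $J$, such that for all $t\ge0$
$$\|P_t(x_0,\cdot)-\rho\|_{TV}+\int\|P_t(x,\cdot)-\rho\|_{TV}\,\rho(dx)\le Le^{-t/L}.$$

No regularity of $\rho$ is assumed. Our main class of processes is the following.

**Assumption (S).** We have $E=\mathbb R^d$, and $Q(y,dz)$ has density $q(y,z)=w(y,z-y)\mu(z-y)$, where:

1. $\mu$ is a probability density vanishing on $\{u_1\ge0\}$, and $\mu(-ae)>0$ for some $a>0$;
2. $\mu$ and $w$ are $C^1$, bounded, with bounded derivatives, and $\inf w>0$.

We write (S$_\infty$) if, moreover, $\mu$ and $w$ are $C^\infty$, all their derivatives are bounded, and those of $\mu$ are integrable.

**Assumption (M).** $\int(\mu*\mu)^2/\mu<\infty$.

This says that a single jump can mimic two successive jumps. It is used only in a lower bound. If $d=1$ and $\mu(u)=\chi(-u)e^{bu}$ with $b>0$ and $\chi$ bounded and nondecreasing, then $\mu*\mu(u)\le C|u|\mu(u)$ and (M) holds. Thus the bacterial model with a Beta$(b,b')$ fraction, $b'>2$, satisfies (S) and (M) with $w=1$. Taking $\chi$ smooth, zero near the origin and constant near infinity gives examples of (S$_\infty$) and (M) whose jumps are bounded away from zero.

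The *TCP model* is given by $E=(0,\infty)$ and $Q(y,\cdot)=\delta_{\kappa y}$.

In both settings, fix a constant $L$, a continuous function $\lambda_->0$ on $E$, and a $C^1$ function $V(y)\ge e^{|y|/L}$ on the closure of $E$. The parameter set is
$$\mathcal F_\alpha=\big\{\lambda:\ \|\lambda\|_{H^\alpha(J)}\le L,\quad \lambda_-\le\lambda\le\sqrt V,\quad \mathcal AV\le L-V/L\big\}.$$

**Lemma 1.** *Under (S), and in the TCP model, A1 and A2 hold for every $\lambda\in\mathcal F_\alpha$, with a constant independent of $\lambda$. Moreover $\rho(V)\le L^2$.*

*Remark.* The drift condition is checked by direct computation.

- For TCP, take $V=Ce^{by}$ with $0<b<\liminf_{+\infty}\lambda$.
- For the bacterial model with a Beta fraction, take $V=C(e^{by}+e^{-b'y})$ with $b'$ small. It suffices that $\lambda$ be small enough near $-\infty$ and large enough near $+\infty$. This covers all positive powers of the size, as well as rates bounded away from $0$ and $\infty$.
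- For $d\ge2$, multiply such a $\mu$ by smooth even densities on $[-1,1]$ in the other variables, and take $w=\prod_{i\ge2}(1-\frac12u_i\tanh y_i)$. Then $V=C\sum_i\cosh(by_i)$, with $b$ small, works for rates of the latter kind in the variable $y_1$.

Suppose that $f$ is $C^1$ along the flow and that $|f|+|\partial f|+\lambda(|f|+Q|f|)$ is $\rho$-integrable. Taking the stationary expectation of $f(X_1)-f(X_0)$ gives
$$\rho(\mathcal Af)=0.\tag{1}$$

For a step $\Delta$, set $m=\lfloor\tau_0/\Delta\rfloor$, $\tau=m\Delta$, and
$$p(y)=\exp\Big(-\int_0^\tau\lambda(y+te)\,dt\Big),\qquad \rho_*(f)=\int f(y+\tau e)\,p(y)\,\rho(dy).$$
The measure $\rho_*$ is the stationary law of $X_t$, restricted to the event that there is no jump in $(t-\tau,t]$. Under A2, $\rho_*\ge c\,\mathrm{Leb}$ on $I_{5\tau_0}$.

Under (S), let $q_j$ be the density of $Q^j$, and put
$$R(y,z)=\sum_{j\ge1}q_j(y,z),\qquad \gamma(z)=\int\lambda(y)q(y,z)\,\rho(dy).$$
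The function $R$ depends only on $Q$, and $\gamma$ is bounded by Lemma 1.

**Lemma 2 (Balance equation).** *Assume (S), and let $\lambda\in\mathcal F_\alpha$. For $z\in J$, the derivatives of order $l$ of $R(\cdot,z)$ are bounded by $C_l(1+|y|)^{l+1}$. This holds for $l\le1$, and for all $l$ under (S$_\infty$). For every $C^1$ function $\psi$ supported in $I_{2\tau_0}$,*
$$\rho_*(\lambda\psi)=\rho_*(\partial\psi)+\int\psi(z+\tau e)\,p(z)\gamma(z)\,dz,\qquad\text{and}\qquad\gamma(z)=\rho\big(\partial R(\cdot,z)\big)\ \text{ on }J.\tag{2}$$

## 3 Estimation of the jump rate

### 3.1 The observation scheme

Fix $\Delta_0>0$, and let $0<\Delta\le\Delta_0$ and $0\le\sigma\le\tau_0/(2r+1)$. We observe
$$O_k=X_{k\Delta}+\sigma\epsilon_k,\qquad 0\le k\le n.$$
Constants $c,C$ never depend on $n,\Delta,\sigma$ or $\lambda$, and all statements are for $T=n\Delta$ larger than such a constant. Let $B_k$ be the indicator that $X$ jumps in $(k\Delta,(k+1)\Delta]$.

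**Assumption A3.**

1. The $\epsilon_k$ are i.i.d., centred and independent of $X$. Their law is known and $|\epsilon_k|\le1$.
2. From every starting point, $B_k=\mathbf 1\{|O_{k+1}-O_k-\Delta e|>2\sigma\}$ almost surely.

The second point holds if every jump decreases the first coordinate by more than $4\sigma$. When $\sigma=0$, it is automatic under (S) and for TCP. It reveals neither the number of jumps in a step, nor their times, nor their locations.

We write $\operatorname{avg}$ for the average over $n/2+m\le k<n-m$. Our estimators are bounded and use only the second half of the data. By A2, their risk changes by at most $Ce^{-cT}$ if $X$ is replaced by its stationary version. We therefore assume stationarity in all proofs of upper bounds. A *block* is a set of at most $\lceil1/\Delta\rceil$ consecutive indices.

**Lemma 3.** *Let $(\xi_k)$ be a stationary sequence in a separable Hilbert space, where $\xi_k$ depends on the path and the errors within a bounded time of $k\Delta$. If $\mathbb E\|\sum_{k\in\mathcal B}\xi_k\|^4\le(\beta/\Delta)^4$ for every block $\mathcal B$, then*
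$$\mathbb E\|\operatorname{avg}\xi_k-\mathbb E\xi_k\|^2\le C\beta^2/T.$$

### 3.2 Methodology

Let $h>0$ be a bandwidth with $\sigma\sqrt\Delta\le h\le\tau_0$, and set
$$A_k=\prod_{i=1}^m(1-B_{k-i}),\qquad \widetilde O_k=\frac1{m+1}\sum_{i=0}^m(O_{k-i}+i\Delta e),\qquad \zeta_k=\frac{\sigma}{h(m+1)}\sum_{i=0}^m\epsilon_{k-i}.$$
If $A_k=1$, then $\widetilde O_k=X_{k\Delta}+h\zeta_k$. Since $(m+1)\Delta>\tau_0$, Hoeffding's inequality bounds every moment of $\zeta_k$ by a constant.

The characteristic function of $\zeta_k$ may vanish, so we do not divide by it. Instead we put enough copies of the noise into the kernel. Let $K_0$ be a smooth probability density supported in $\{|z|\le1\}$. Let $\zeta,\zeta^{(1)},\dots,\zeta^{(2r+1)}$ be independent copies of $\zeta_k$, and define
$$K(z)=\mathbb E\,K_0\big(z+\zeta^{(1)}+\dots+\zeta^{(2r+1)}\big).$$
Then $K((y-x)/h)=0$ for $|y-x|>2\tau_0$. Let $U(z)$ be the vector of the monomials of degree at most $r$, starting with $1$.

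**Lemma 4.** *We have $\int|z|^{2\alpha}K\le C$ and $\int KUU^\top\ge c\,\mathrm{Id}$. For each monomial $P$ of degree at most $2r$, there is an explicit smooth function $\Psi_P$ such that*
$$\mathbb E\Psi_P(z+\zeta)=P(z)K(z),\qquad |\Psi_P(z)|+|\partial\Psi_P(z)|\le C(1+|z|)^{-d-2}.$$

We apply $P\mapsto\Psi_P$ entrywise to vectors and matrices, and set
$$[\Psi]_k(x)=\frac{A_k}{h^d}\Psi\Big(\frac{\widetilde O_k-x}h\Big),\qquad \psi_x(y)=\frac1{h^d}(KU)\Big(\frac{y-x}h\Big),\qquad \widehat{\mathbf G}=\operatorname{avg}\,[\Psi_{UU^\top}]_k.$$

Let $f$ take its values in a known bounded interval, and let $\widehat{\mathbf b}(x)$ estimate $\mathbf b_f(x)=\rho_*(f\psi_x)$. The *fit from $\widehat{\mathbf b}$* is the first coordinate of $\widehat{\mathbf G}(x)^{-1}\widehat{\mathbf b}(x)$, taken as $0$ if the matrix is singular, and then truncated to that interval.

Two functions can be fitted directly. The first is
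$$f_\Delta(y)=\frac1\Delta\Big(1-\exp\Big(-\int_0^\Delta\lambda(y+te)\,dt\Big)\Big)\in\Big[0,\frac{1-e^{-L\Delta}}\Delta\Big],$$
for which $\widehat f_\Delta$ is the fit from $\operatorname{avg}\Delta^{-1}B_k[\Psi_U]_k$. The second is $p\in[0,1]$, for which $\widehat p$ is the fit from $\operatorname{avg}A_{k+m}[\Psi_U]_k$.

**Proposition 5.** *Assume A1–A3. If $\|f\|_{H^\alpha(I_{5\tau_0})}\le C$ and $D\subset I_{3\tau_0}$ is a cube, the fit $\widehat f$ from $\widehat{\mathbf b}$ satisfies*
$$\mathbb E\|\widehat f-f\|^2_{L^2(D)}\le C\Big(h^{2\alpha}+\frac1{Th^d}+\mathbb E\|\widehat{\mathbf b}-\mathbf b_f\|^2_{L^2(D)}\Big).$$
*The last term can be omitted for $\widehat p$ and, when $\Delta\le\tau_0$, for $\widehat f_\Delta$.*

### 3.3 Estimation with an unknown transition measure

Let $c_0,\dots,c_r$ solve $\sum_ic_i\int_i^{i+1}t^l\,dt=\mathbf 1_{\{l=0\}}$ for $0\le l\le r$. This system is invertible, because a polynomial with zero integral on $r+1$ disjoint intervals has at least $r+1$ roots. With $h=\max(T^{-1/(2\alpha+d)},\sigma\sqrt\Delta)$, define
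$$\widehat\lambda^{(1)}(x)=-\frac1\Delta\sum_{i=0}^rc_i\ln\big(1-\Delta\widehat f_\Delta(x+i\Delta e)\big),$$
truncated to $[0,L]$. If $h>\tau_0$ or $(r+1)\Delta>\tau_0$, set $\widehat\lambda^{(1)}=0$.

**Theorem 6.** *Under A1–A3, whatever the transition measure,*
$$\mathbb E\|\widehat\lambda^{(1)}-\lambda\|^2_{L^2(I)}\le C\Big(T^{-\frac{2\alpha}{2\alpha+d}}+\Delta^{2\alpha}+(\sigma^2\Delta)^\alpha\Big).$$

### 3.4 Estimation with a known transition measure

Assume (S). Let $\mathcal Nf(y)=\mathbb Ef(y+\sigma\epsilon_0)$ and $s=\lceil2\alpha\rceil$. Following (2), define
$$\Phi_z=\sum_{i=0}^{s-1}(\mathrm{Id}-\mathcal N)^i\,\partial R(\cdot,z),\qquad \widehat\gamma(z)=\operatorname{avg}\Phi_z(O_k),$$
$$\widehat{\mathbf b}(x)=\frac1h\operatorname{avg}\,[\partial\Psi_U]_k(x)+\int\psi_x(z+\tau e)\,\widehat p(z)\widehat\gamma(z)\,dz.\tag{3}$$
Take $h=\max(n^{-1/(2\alpha+d+2)},\sigma\sqrt\Delta)$. If $h\le\min(\Delta,\tau_0)$, let $\widehat\lambda^{(2)}$ be the fit from (3), with values in $[0,L]$. Otherwise let $\widehat\lambda^{(2)}=\widehat\lambda^{(1)}$.

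**Theorem 7.** *Assume (S) and A3, and also (S$_\infty$) if $\sigma>0$. Then*
$$\sup_{\lambda\in\mathcal F_\alpha}\mathbb E\|\widehat\lambda^{(2)}-\lambda\|_{L^2(I)}^2\le Cv_\alpha,\qquad v_\alpha:=T^{-\frac{2\alpha}{2\alpha+d}}+\min\Big(\Delta^{2\alpha},n^{-\frac{2\alpha}{2\alpha+d+2}}\Big)+(\sigma^2\Delta)^\alpha.$$

**Corollary 8 (Adaptation).** *Let $0<\alpha_1<\alpha_2$, with $\sigma$ admissible for $\alpha_2$. Under the same assumptions, a single estimator has risk at most $C\ln(T)\,v_\alpha$ on $\mathcal F_\alpha$ for every $\alpha\in[\alpha_1,\alpha_2]$.*

In the TCP model, the size of a jump determines its location, and the rate is better.

**Theorem 9.** *Consider the TCP model with $\sigma=0$, $I=[i_1,i_2]$ and $J\supset[\kappa i_1/2,\ \kappa^{-r-1}(i_2+1+\Delta_0)]$. For every $\Delta\le\Delta_0$, there is an estimator whose risk on $\mathcal F_\alpha$ is at most $CT^{-2\alpha/(2\alpha+1)}$.*

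### 3.5 Minimax bounds

Let $\mathcal R=\inf_{\widehat\lambda}\sup_{\lambda\in\mathcal F_\alpha}\mathbb E\|\widehat\lambda-\lambda\|^2_{L^2(I)}$, where the estimators may depend on $Q$.

We assume that $\mathcal F_\alpha$ has an *interior point* $\lambda_0$. This means that $\lambda_0$ is bounded away from $0$ and $\infty$, and that $\lambda_0+g\in\mathcal F_\alpha$ for every $g$ supported in $I$ with small enough $H^\alpha$ norm. In the examples of Section 2, this holds when $L$ and $V$ are large enough and $\lambda_-$ is small enough.

**Theorem 10 (Minimax bounds).**

(a) *Under (S), and in the TCP model, $\mathcal R\ge cT^{-2\alpha/(2\alpha+d)}$.*

(b) *Under (S) and (M), $\mathcal R\ge c\min\big(\Delta^{2\alpha},n^{-2\alpha/(2\alpha+d+2)}\big)$. Under (S) alone, this holds with $n/\sqrt\Delta$ in place of $n$.*

(c) *Assume (S$_\infty$), and that $\lambda_0$ is smooth with bounded derivatives. Assume that $\epsilon_0$ has a smooth density $\eta$ on $\mathbb R^d$, with $\int(\partial^l\eta)^2/\eta<\infty$ for all $l$. Then $\mathcal R\ge c_\varepsilon T^{-\varepsilon}(\sigma^2\Delta)^\alpha$ for every $\varepsilon>0$.*

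The density proportional to $\prod_i\exp(-1/(1-x_i^2))$ on $(-1,1)^d$ satisfies the condition in (c). By (a), Theorem 9 is optimal.

**Corollary 11.** *Let $\sigma=0$. Under (S) and (M),*
$$\mathcal R\asymp T^{-\frac{2\alpha}{2\alpha+d}}+\min\Big(\Delta^{2\alpha},n^{-\frac{2\alpha}{2\alpha+d+2}}\Big).$$
*Under (S) alone:*

1. *this formula holds if $T\Delta^{2\alpha+d+1/2}\le C$, and also if $\Delta\ge c$;*
2. *the rate $T^{-2\alpha/(2\alpha+d)}$ is attainable if and only if $T\Delta^{2\alpha+d}$ stays bounded;*
3. *for a given $n$, the smallest risk has order $n^{-2\alpha/(2\alpha+d+1)}$, and it is reached for $\Delta\asymp n^{-1/(2\alpha+d+1)}$.*

This follows by comparing the terms of Theorems 7 and 10. For the last point, note that for fixed $n$ the bound (a) decreases with $\Delta$ and the bound (b) increases. Both have order $\Delta^{2\alpha}$ at the stated step.

Finally, one cannot go beyond the plateau without information on $Q$.

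**Theorem 12 (Non-identifiability).** *Let $\sigma=0$ and $J\subset(0,\infty)\times\mathbb R^{d-1}$. For $L$ large enough and every $\Delta\le\Delta_0$, there are two pairs $(\lambda,Q)$ and $(\widetilde\lambda,\widetilde Q)$ satisfying A1–A3, with the same kernel $P_\Delta$, such that*
$$\|\lambda-\widetilde\lambda\|^2_{L^2(I)}\ge c\Delta^{2\max(\alpha,1)}.$$
*Hence, for $\alpha\ge1$, the minimax risk over all processes satisfying A1–A3 has order $T^{-2\alpha/(2\alpha+d)}+\Delta^{2\alpha}$.*

## 4 Proofs

Lemmas 1–4 and Corollary 8 are proved in the Appendix.

### 4.1 Proof of Proposition 5

Write $z=(y-x)/h$ and $K_x(y)=h^{-d}K(z)$. Conditioning on $X$ and using Lemma 4, we get, for $x\in D$,
$$\mathbf G(x):=\mathbb E\widehat{\mathbf G}(x)=\int K_x(y)\,U(z)U(z)^\top\rho_*(dy)\ge c_1\mathrm{Id}.$$

Let $\theta^*(x)\cdot U(z)$ be the Taylor polynomial of $f$ at $x$. Then $|\theta^*|\le C$, and the remainder is at most $Ch^\alpha|z|^\alpha$. Put $\theta=\mathbf G^{-1}\mathbf b_f$. The polynomial $(\theta-\theta^*)\cdot U$ is the orthogonal projection of this remainder in $L^2(K_x\rho_*)$. Therefore
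$$c_1|\theta(x)-\theta^*(x)|^2\le Ch^{2\alpha}\int|z|^{2\alpha}K_x(y)\,\rho_*(dy).$$
By Fubini's theorem, the right side has integral at most $Ch^{2\alpha}$ over $D$.

If $|\theta-\theta^*|\le1$ and $\|\widehat{\mathbf G}-\mathbf G\|\le c_1/2$ at $x$, the identity
$$\widehat{\mathbf G}^{-1}\widehat{\mathbf b}-\theta=\widehat{\mathbf G}^{-1}\big(\widehat{\mathbf b}-\mathbf b_f-(\widehat{\mathbf G}-\mathbf G)\theta\big)$$
gives
$$|\widehat f-f|\le C\big(|\theta-\theta^*|+\|\widehat{\mathbf G}-\mathbf G\|+|\widehat{\mathbf b}-\mathbf b_f|\big).$$
Otherwise this inequality holds because its left side is bounded. Each $[\Psi_P]_k$ has $L^2$ norm at most $Ch^{-d/2}$. Lemma 3 thus gives $\mathbb E\|\widehat{\mathbf G}-\mathbf G\|^2_{L^2}\le C/(Th^d)$, and the first claim follows.

The functions $p$ and, if $\Delta\le\tau_0$, $f_\Delta$ are bounded in $H^\alpha(I_{5\tau_0})$ uniformly in $\Delta$. Given the path up to time $k\Delta$, the variables $A_{k+m}$ and $B_k/\Delta$ have expectations $p(X_{k\Delta})$ and $f_\Delta(X_{k\Delta})$. Both estimators $\widehat{\mathbf b}$ are therefore unbiased.

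Lemma 3 applies to both with $\beta=Ch^{-d/2}$. This is immediate for $p$. For $f_\Delta$, two indices with $A_kB_k=1$ differ by at least $m+1>\tau_0/\Delta$, so a block contains a bounded number of nonzero terms. ∎

### 4.2 Proof of Theorem 6

When the estimator is set to $0$, the claimed bound is at least a constant. Otherwise, let $\bar\lambda(x)=\int_0^1\lambda(x+t\Delta e)\,dt$. The map $u\mapsto-\Delta^{-1}\ln(1-\Delta u)$ sends $f_\Delta$ to $\bar\lambda$, and it is $e^{L\Delta_0}$-Lipschitz on the truncation interval. By Taylor's formula and the choice of the $c_i$,
$$\Big|\sum_ic_i\bar\lambda(x+i\Delta e)-\lambda(x)\Big|\le C\Delta^\alpha,\qquad x\in I.$$
Proposition 5 bounds the risk by $C(\Delta^{2\alpha}+h^{2\alpha}+1/(Th^d))$, and the choice of $h$ concludes. ∎

### 4.3 Proof of Theorem 7

If $h>\min(\Delta,\tau_0)$, then $h\ge c\Delta$. Hence $\Delta^{2\alpha}\le Cv_\alpha$, and Theorem 6 applies.

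Assume now that $h\le\min(\Delta,\tau_0)$. Then
$$\frac1{Th^d}\le\frac1{nh^{d+2}}\le h^{2\alpha}\le v_\alpha,\qquad \sigma^2\le h^2/\Delta\le h.$$
By Proposition 5, it suffices to prove $\mathbb E\|\widehat{\mathbf b}-\mathbf b_\lambda\|^2_{L^2(I)}\le Ch^{2\alpha}$. We compare (3) with (2), term by term.

**Step 1: The derivative term.** By Lemma 4, $h^{-1}[\partial\Psi_U]_k(x)$ has expectation $\rho_*(\partial\psi_x)$. With $a_k=(1+|\zeta_k|)^{d+2}$, we have
$$|[\partial\Psi_U]_k(x)|\le Ch^{-d}a_k\big(1+|X_{k\Delta}-x|/h\big)^{-d-2}.$$
If no jump occurs between $k\Delta$ and $l\Delta$, then $|X_{k\Delta}-X_{l\Delta}|=|k-l|\Delta\ge|k-l|h$. Consequently
$$\big|\langle[\partial\Psi_U]_k,[\partial\Psi_U]_l\rangle_{L^2}\big|\le Ch^{-d}a_ka_l\,(1+|k-l|)^{-d-2}.$$
A sum over a run of indices without jumps thus has squared norm at most $Ch^{-d}\sum a_k^2$. A block $\mathcal B$ with $N$ jumps splits into at most $N+1$ runs, so that
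$$\Big\|\sum_{k\in\mathcal B}[\partial\Psi_U]_k\Big\|_{L^2}^2\le C(N+1)\,h^{-d}\sum_{k\in\mathcal B}a_k^2.$$

Since $\rho(\lambda^2)\le L^2$, compensating the jump count gives $\mathbb EN^2\le C$. The $a_k$ are independent of $N$ and have bounded moments. Lemma 3, with $\beta^2=C\Delta h^{-d-2}$, bounds the integrated variance of the first term of (3) by $C/(nh^{d+2})$.

**Step 2: The integral term.** By telescoping, $\mathcal N\Phi_z=\partial R(\cdot,z)-(\mathrm{Id}-\mathcal N)^s\partial R(\cdot,z)$. The last function vanishes if $\sigma=0$. Otherwise it is an average of finite differences of order $s$, and Lemma 2 bounds it by $C\sigma^s(1+|y|)^{s+2}$.

All moments of $\rho$ are bounded, by Lemma 1. So the bias of $\widehat\gamma(z)$ is at most $C\sigma^s\le Ch^\alpha$. Since $|\Phi_z(y)|\le C(1+|y|)^2$, Lemma 3 bounds its variance by $C/T$. Both bounds are uniform in $z\in J$.

We have $\|KU\|_{L^1}\le C$, $0\le\widehat p\le1$ and $\gamma\le C$. By Young's inequality, the error on the second term of (3) has $L^2(I)$ norm at most
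$$C\|\widehat p\,\widehat\gamma-p\gamma\|_{L^2(I_{3\tau_0})}\le C\|\widehat\gamma-\gamma\|_{L^2(I_{3\tau_0})}+C\|\widehat p-p\|_{L^2(I_{3\tau_0})}.$$
By Proposition 5, its mean square is at most $Ch^{2\alpha}$. ∎

### 4.4 Proof of Theorem 9

Put $a=\kappa i_1/2$, $b=i_2+1+\Delta_0$, $I'=[3\kappa i_1/4,\,i_2+\Delta_0]$ and $\delta=\min(\Delta,\kappa i_1/4)\ge c\Delta$. Let $\Lambda$ be a primitive of $\lambda$.

**Step 1: The stationary law.** Let $H(x)=\int_{(x,\infty)}\lambda\,d\rho\le L$. Apply (1) to the functions $f$ with $f'$ continuous and compactly supported. It follows that $\rho$ has a density, and that
$$\rho(x)=H(x)-H(x/\kappa),\qquad H(x)=\sum_{j\ge0}\rho(\kappa^{-j}x),\qquad H'=-\lambda\rho.\tag{4}$$
In particular $\rho$ is bounded, and $H$ is Lipschitz on bounded sets.

If $H$ is bounded in $H^\beta([a,b'/\kappa])$ and $[a,b']\subset J$, then (4) bounds $\rho$ in $H^\beta([a,b'])$ and $H$ in $H^{\min(\alpha,\beta)+1}([a,b'])$. Iterating from $\beta=1$ bounds both functions in $H^\alpha([a,b])$, uniformly on $\mathcal F_\alpha$.

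**Step 2: Jumps that can be located.** For $X_{k\Delta}=x$, set $S_k=(\kappa x+\Delta-X_{(k+1)\Delta})/(1-\kappa)$. There are three cases.

- Without a jump in the step, $S_k=-x$.
- With exactly one jump, at time $k\Delta+t$, we have $S_k=t$.
- With several jumps, $X_{(k+1)\Delta}\le\kappa^2x+\Delta$, so that $S_k\ge\kappa x$.

Let $D_k=\mathbf 1\{X_{k\Delta}\in[i_1/2,b],\ 0<S_k<\delta\}$. If $D_k=1$, there is exactly one jump, and it starts from $Y_k=X_{k\Delta}+S_k$. Near $I$, the measure $\delta^{-1}\mathbb P(D_k=1,Y_k\in dy)$ therefore has density $F=\lambda W$, where
$$W(y)=\frac1\delta\int_0^\delta\rho(y-t)\,e^{-[\Lambda(y)-\Lambda(y-t)]-[\Lambda(\kappa y+\Delta-t)-\Lambda(\kappa y)]}\,dt\ \ge c.\tag{5}$$
By Step 1, $F$ is bounded in $H^\alpha$ on a fixed neighbourhood of $I$.

**Step 3: Linear estimators.** Let $h=T^{-1/(2\alpha+1)}$ and $\varphi_h=h^{-1}\varphi(\cdot/h)$, where $\varphi$ is a bounded kernel of order $r$ on $[-1,1]$. Define
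$$\widehat\rho(x)=\operatorname{avg}\varphi_h(X_{k\Delta}-x),\qquad \widehat H(x)=\operatorname{avg}\sum_{j\ge0}\kappa^j\varphi_h(\kappa^jX_{k\Delta}-x),$$
$$\widehat F(y)=\operatorname{avg}\delta^{-1}D_k\,\varphi_h(Y_k-y).$$
By (4) and Step 2, their expectations are the kernel smoothings of $\rho$, $H$ and $F$. The biases are $O(h^\alpha)$, on $I'$ for the first two and on $I$ for the third.

A block contains a bounded number of indices with $D_k=1$. Indeed, the process is below $b$ at the first one, each of them lowers it by at least $(1-\kappa)i_1/2$, and it gains at most $1+\Delta_0$ during the block. Lemma 3 thus applies to the three estimators with $\beta=Ch^{-1/2}$, and their risks are at most $Ch^{2\alpha}$. We truncate $\widehat\rho$ to an interval $[c,C]$ containing the values of $\rho$ on $I'$.

**Step 4: The weight.** On $I'$, the function $u=1/\rho$ is bounded by a constant $C_1$ and is $C_1$-Lipschitz. Let $\widehat u$ be the $L^2(I')$ projection of $1/\widehat\rho$ on the closed convex set of such functions. Then $\|\widehat u-u\|\le C\|\widehat\rho-\rho\|$.

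Since $\Lambda'=-H'u$, we have $\Lambda=-Hu+\int^\cdot Hu'$ up to a constant. Put $\widehat\Lambda=-\widehat H\widehat u+\int^\cdot\widehat H\widehat u'$. An integration by parts gives, up to a constant,
$$\widehat\Lambda-\Lambda=-(\widehat H-H)\widehat u+\int^\cdot(\widehat H-H)\widehat u'-\int^\cdot H'(\widehat u-u).$$
The right side has $L^2(I')$ norm at most $C(\|\widehat H-H\|+\|\widehat\rho-\rho\|)$.

Define $\widehat W$ by inserting $\widehat\rho$ and $\widehat\Lambda$ in (5), with each bracket truncated to $[0,L\Delta_0]$. The additive constant cancels, and $\widehat W\ge c$. By Minkowski's inequality, $\|\widehat W-W\|_{L^2(I)}$ satisfies the same bound. The estimator $\widehat F/\widehat W$, truncated to $[0,L]$, has the required risk. ∎

### 4.5 Proof of Theorem 10

Independent noise cannot decrease the minimax risk, so we take $\sigma=0$ for (a) and (b). The following lemma shows that the information in one step is controlled by a primitive of the perturbation.

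**Lemma 13.** *Assume (S). Let $G$ be smooth and $g=\partial G$. Suppose that*
$$|g|\le\tfrac12\inf\lambda_0,\qquad |G|\le a_0,\qquad |G(\cdot+\Delta e)-G|\le a_1.$$
*Let $P^\theta$ be the law of $X_\Delta$ under the rate $\lambda_\theta=\lambda_0+\theta g$, starting from any point $x$. Then*
$$\chi^2(P^1,P^0)\le C\big(a_1^2/\Delta+a_0^2\big).$$
*Under (M), the term $a_0^2$ can be replaced by $a_0^2\Delta$.*

*Proof.* Consider a path with jumps $u_1,\dots,u_j$ at times $0<s_1<\dots<s_j<\Delta$. Its position and its pre-jump locations are
$$x(t)=x+te+\sum_{s_i\le t}u_i,\qquad y_i=x+s_ie+u_1+\dots+u_{i-1}.$$
Set
$$p_j^\theta(u)=\int_{0<s_1<\dots<s_j<\Delta}\ \prod_{i=1}^j\lambda_\theta(y_i)w(y_i,u_i)\ e^{-\int_0^\Delta\lambda_\theta(x(t))dt}\,ds.$$
Then $P^\theta=\sum_{j\ge0}P^\theta_j$, where $P_j^\theta$ is the image of $p_j^\theta\mu^{\otimes j}$ under $u\mapsto x+\Delta e+\sum u_i$. Moreover $p_j^0\ge c^{j+1}\Delta^j/j!$.

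We differentiate $p_j^\theta$ in $\theta\in[0,1]$. The exponential produces the factor $\int_0^\Delta g(x(t))\,dt$, which is a sum of $j+1$ increments of $G$. Its absolute value is at most $a_1$ if $j=0$, and at most $2(j+1)a_0$ in general.

The $i$-th rate produces an integrand $g(y_i)\Gamma_i(s)$, where $\Gamma_i$ collects all the other factors. As a function of $s_i$, the factor $\Gamma_i$ is bounded by $C^j$ and is $C^j$-Lipschitz. Indeed, the other $y_l$ do not depend on $s_i$, and moving $s_i$ by $\delta$ changes $x(t)$ only during a time $\delta$.

Since $g(y_i)=\frac d{ds_i}G(y_i)$, an integration by parts bounds the integral in $s_i$ by $C^ja_0$. When $j=1$, the boundary terms are $G(x+\Delta e)\Gamma_1(\Delta)-G(x)\Gamma_1(0)$, and the bound improves to $C(a_1+a_0\Delta)$. Integrating over the other times and over $\theta$, we obtain
$$|p_0^1-p_0^0|\le Ca_1,\qquad |p_1^1-p_1^0|\le C(a_1+a_0\Delta),\qquad |p_j^1-p_j^0|\le\frac{C^ja_0\Delta^{j-1}}{(j-1)!}\quad(j\ge2).$$

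Let $\nu_j$ be the $L^2(P^0)$ norm of $d(P_j^1-P_j^0)/dP^0$, so that $\chi^2(P^1,P^0)^{1/2}\le\sum_j\nu_j$. As $P^0\ge P_j^0$, Jensen's inequality gives $\nu_j^2\le\int(p_j^1-p_j^0)^2/p_j^0\,d\mu^{\otimes j}$. Hence
$$\nu_0+\nu_1\le C\big(a_1/\sqrt\Delta+a_0\sqrt\Delta\big),\qquad \nu_2\le Ca_0,\qquad \sum_{j\ge3}\nu_j\le Ca_0\sqrt\Delta.$$

Under (M), we compare the two-jump term with $P_1^0$ instead. After translation, $|P_2^1-P_2^0|\le Ca_0\Delta\,\mu*\mu$ and $P^0\ge c\Delta\mu$. Thus $\nu_2^2\le Ca_0^2\Delta\int(\mu*\mu)^2/\mu$. ∎

**Step 1: Construction of the hypotheses for (b).** Let $\ell_0$ be the minimum of $1$ and the side of $I$. Put $\ell=\ell_0$ under (M), and $\ell=\ell_0\sqrt{\Delta/\Delta_0}$ otherwise. For a small constant $c_0$, set
$$N=\max(1,\lfloor\ell/\Delta\rfloor)\asymp\ell/\Delta,\qquad h=c_0\min\big(\Delta,(\ell/n)^{1/(2\alpha+d+2)}\big).$$

A *train* is a family of $N$ open cubes of side $h$, with centres $z+i\Delta e$, $1\le i\le N$. The cube $I$ contains $M\ge c/(Nh^d)$ disjoint trains. This is clear if $N=1$. If $N>1$, cut $I$ into slabs of width $N\Delta$, fill the first layer of width $\Delta$ of each slab with cubes, and translate them. For $c_0$ small, $M\ge8$.

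Let $\varphi\ne0$ be smooth and supported in $(-\frac12,\frac12)^d$. To the $j$-th train, with origin $z_j$, we attach
$$G_j(y)=\epsilon\,h^{\alpha+1}\sum_{i=1}^N\sin\Big(\frac{\pi i}{N+1}\Big)\,\varphi\Big(\frac{y-z_j-i\Delta e}h\Big),$$
where $\epsilon>0$ is a small constant. For $\omega\in\{0,1\}^M$, let $G_\omega=\sum_j\omega_jG_j$ and $\lambda_\omega=\lambda_0+\partial G_\omega$. The cubes are disjoint, so $\|\partial G_\omega\|_{H^\alpha}\le C\epsilon$ and $\lambda_\omega\in\mathcal F_\alpha$. Also $\|\partial G_j\|_{L^2}^2\ge c\epsilon^2Nh^{2\alpha+d}$.

The Varshamov–Gilbert bound [21, Lemma 2.9] provides $\omega^0=0$ and at least $2^{M/8}$ other vectors, at mutual Hamming distances at least $M/8$. The corresponding rates are at mutual $L^2(I)$ distances at least $c\epsilon h^\alpha$.

By [21, Theorem 2.5], we get $\mathcal R\ge c\epsilon^2h^{2\alpha}$ as soon as the law of the data under each $\lambda_\omega$ has Kullback divergence at most $M\ln2/128$ from its law under $\lambda_0$.

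**Step 2: The divergence.** Consecutive sine weights differ by at most $\pi/(N+1)$, and the weights vanish for $i=0$ and $i=N+1$. Lemma 13 therefore applies to $G_\omega$ with $a_0=C\epsilon h^{\alpha+1}$ and $a_1=Ca_0/N$. For both choices of $\ell$, it gives
$$\chi^2(P^1,P^0)\le C\epsilon^2h^{2\alpha+2}\Delta/\ell^2,$$
uniformly in the starting point. The Kullback divergence is smaller than the $\chi^2$ divergence. By the chain rule, the divergence for the whole sample is at most
$$C\epsilon^2nh^{2\alpha+2}\frac{\Delta}{\ell^2}\le C\epsilon^2\frac{\Delta}{\ell h^d}\le C\epsilon^2M.$$
Taking $\epsilon$ small proves (b).

**Step 3: Proof of (a).** Use the same construction with $N=1$ and $h=T^{-1/(2\alpha+d)}$. By the likelihood formula for marked point processes [14], the divergence for the complete path is
$$\mathbb E_{\lambda_\omega}\int_0^T\Big(\lambda_\omega\ln\frac{\lambda_\omega}{\lambda_0}-\lambda_\omega+\lambda_0\Big)(X_t)\,dt\le C\epsilon^2Th^{2\alpha}\le C\epsilon^2M.$$
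The divergence for the sample is no larger, and (a) follows.

**Step 4: Two hypotheses for (c).** We may assume $\sigma>0$. Fix an integer $l\ge2\alpha/\varepsilon$, and put $h=c_0\sigma\sqrt\Delta\,T^{-1/l}$. With $\varphi\neq0$ smooth and supported in $I$, let
$$G(y)=\epsilon\,h^{\alpha+1}\varphi(y)\sin(y_1/h),\qquad \lambda^\pm=\lambda_0\pm\partial G.$$
For $\epsilon$ and $c_0$ small, $\lambda^\pm\in\mathcal F_\alpha$ and $\|\lambda^+-\lambda^-\|_{L^2(I)}\ge c\epsilon h^\alpha$. By Le Cam's two-point bound, it suffices to show that the two laws of the data are within $1/2$ in total variation.

Let $T_j$ be the jump times, with $T_0=0$, and write $X_t=b_j+te$ on $[T_j,T_{j+1})$. Let $\mathbb P^{(j)}$ be the law of the data when the rate is $\lambda^-$ until $T_j$ and $\lambda^+$ afterwards. Then $\mathbb P^{(0)}$ is the law under $\lambda^+$.

Coupling the first jump times gives $\|\mathbb P^{(0)}-\mathbb P^{(1)}\|_{TV}\le C\epsilon$. The distance from $\mathbb P^{(j)}$ to the law under $\lambda^-$ is at most $\mathbb P_{\lambda^-}(T_j\le T)\le CT/j$, which is less than $1/4$ for some $j\le C'T$. It thus remains to prove that
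$$\|\mathbb P^{(j)}-\mathbb P^{(j+1)}\|_{TV}\le C\Big(\frac h{\sigma\sqrt\Delta}\Big)^l=\frac{Cc_0^l}T,\qquad j\ge1.\tag{6}$$

**Step 5: Averaging over one segment.** We may let the observations continue after $T$. Condition on $T_j=t$, on $b_{j-1}=b^-$, and on the earlier path and errors. These have the same law under both measures. The observations after $T_{j+1}$ have the same conditional law given $(T_{j+1},b_{j+1})=(t',b')$.

We therefore only have to compare the joint densities of $t'$, $b'$ and the observations $o_k$ with $k\Delta\in[t,t')$. They are
$$\int q(b^-+te,b+te)\ \Omega^\pm(b)\ q(b+t'e,b'+t'e)\ \Pi(b)\,db,$$
where
$$\Omega^\pm(b)=\lambda^\pm(b+t'e)\,e^{-\int_t^{t'}\lambda^\pm(b+ue)du},\qquad \Pi(b)=\prod_{k\Delta\in[t,t')}\sigma^{-d}\eta\Big(\frac{o_k-b-k\Delta e}\sigma\Big).$$

In $\Omega^+$, write the integral of $\partial G$ as $G(b+t'e)-G(b+te)$. Then replace $b_1/h$ by a free variable $\vartheta$ in every sine and cosine. This defines a function $\Omega(b,\vartheta)$, of period $2\pi$ in $\vartheta$, such that
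$$\Omega^+(b)=\Omega(b,b_1/h),\qquad \Omega^-(b)=\Omega(b,b_1/h+\pi),$$
$$\sup_\vartheta|\partial^i\Omega(b,\vartheta)|\le C(1+t'-t)^ie^{-c(t'-t)},\qquad i\le l.$$

The difference of the two densities thus has the form $\int\Theta(b,b_1/h)\,db$, with $\Theta(b,\vartheta+\pi)=-\Theta(b,\vartheta)$. Translating $b$ by $\pi he$ gives
$$\int\Theta(b,b_1/h)\,db=\frac12\int\big[\Theta(b,b_1/h)-\Theta(b+\pi he,b_1/h)\big]\,db.$$
The new integrand has the same antiperiodicity. After $l$ iterations,
$$\Big|\int\Theta(b,b_1/h)\,db\Big|\le(\pi h/2)^l\int\sup_\vartheta|\partial^l\Theta(b,\vartheta)|\,db.\tag{7}$$

We next bound the derivatives of $\Pi$, which has $n'\le C(1+t'-t)/\Delta$ factors. Under the density $\Pi$, the ratio $\sigma^i\partial^i\Pi/\Pi$ is a sum of products of independent, centred, square-integrable variables $(\partial^{i_k}\eta/\eta)(\epsilon_k)$, with $i_k\ge1$ and $\sum i_k=i$. Products over different sets of indices are orthogonal. There are at most $Cn'^{\,i}$ such sets, and each carries a bounded number of terms. Hence $\int|\partial^i\Pi|\,do\le C(\sqrt{n'}/\sigma)^i$.

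Now apply Leibniz's rule in (7), and integrate successively in $o$, $b'$, $b$ and $t'$. By (S$_\infty$), the derivatives of the two factors $q$ have bounded integrals in $b'$ and in $b$ respectively. The factor $e^{-c(t'-t)}$ absorbs the powers of $1+t'-t$. This proves (6), and hence (c). ∎

### 4.6 Proof of Theorem 12

First let $d=1$ and $E=[0,\infty)$. Let $\lambda$ be $C^1$, of at most linear growth, with $0\le\lambda'\le\lambda-1$. Put $F(z)=(\lambda(z)-1)e^{-z}$, a nonincreasing function, and define $Q$ by
$$\lambda(y)Q(y,dz)=\delta_0(dz)+\lambda'(z)\mathbf 1_{\{z<y\}}\,dz-F'(z)\,dz.$$
The right side has total mass $\lambda(y)$, as required. Upward jumps occur at a bounded rate, so the process does not explode.

Fix $z\ge0$. The indicator $\mathbf 1\{X_t>z+t\}$ is constant between jumps. Whatever the exact position, it goes from $0$ to $1$ at rate $F(z+t)$, and from $1$ to $0$ at rate $(\lambda-F)(z+t)$. Its expectation $u(t)$ therefore solves $u'=-\lambda(z+t)u+F(z+t)$. The function $e^{-(z+t)}$ is a particular solution, so
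$$\mathbb P_x(X_t>z+t)=e^{-(z+t)}+\big(\mathbf 1_{\{x>z\}}-e^{-z}\big)\exp\Big(-\int_z^{z+t}\lambda\Big).\tag{8}$$
For $0\le y<t$, we start the same argument at time $t-y$ and level $0$. Since $X_{t-y}>0$ almost surely, it gives $\mathbb P_x(X_t>y)=e^{-y}$.

Three facts follow.

- The standard exponential law is invariant.
- The last factor in (8) is nonincreasing in $z$ and at most $e^{-t}$. Hence $P_t(x,\cdot)$ is within $4e^{-t}$ of the exponential law in total variation, which gives the mixing bound of A2.
- The atom of $P_t(x,\cdot)$ at $x+t$ equals the probability of not jumping, which gives A3.

By (8), $P_\Delta$ depends on $\lambda$ only through the integrals $\int_z^{z+\Delta}\lambda$. It is thus the same for
$$\lambda(y)=3+y\qquad\text{and}\qquad\widetilde\lambda(y)=3+y+\epsilon\,\Delta^{\max(\alpha,1)}\sin(2\pi y/\Delta).$$
For a small $\epsilon$ independent of $\Delta$, both functions satisfy the conditions above and are bounded in $H^\alpha(J)$. Their squared distance on $I$ is at least $c\Delta^{2\max(\alpha,1)}$.

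For $d\ge2$, redraw the other coordinates at each jump, uniformly on a fixed large cube. The kernel $P_t$ is then the atom of the paths without jump, plus the product of the remaining one-dimensional part with the uniform law. All the properties above persist.

The last assertion follows from this pair of models, Theorem 6 and Theorem 10(a). ∎

## Appendix A: Technical proofs and results

### A.1 Proof of Lemma 1

By the usual localisation argument [19], the drift condition excludes explosion and gives
$$P_tV\le e^{-t/L}V+L^2(1-e^{-t/L}).$$

We use Harris' theorem in the form of [12]. Suppose that a kernel $P$ satisfies $PV\le\theta V+K'$ with $\theta<1$. Suppose also that $P(x,\cdot)\ge c\nu$ on $\{V\le R'\}$, for a probability $\nu$ and some $R'>2K'/(1-\theta)$. Then $P$ has a unique invariant law $\rho$, and $\|P^j(x,\cdot)-\rho\|_{TV}\le Ce^{-c'j}(1+V(x))$, with constants depending only on $\theta,K',R',c$.

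It thus suffices to find $t_0$ and $c$, independent of $\lambda$, such that
$$P_{t_0}(x,\cdot)\ge c\,\mathrm{Leb}|_J\quad\text{for all }x\text{ in the bounded set }\{V\le3L^2\}.\tag{9}$$
Indeed, by uniqueness $\rho$ is then invariant for every $P_t$, and the drift bound gives $\rho(V)\le L^2$. The mixing bound follows. Finally $\rho(V\le3L^2)\ge2/3$, so (9) gives the lower bound on $\rho$.

Under (S), $\mu$ is bounded below on a cube with centre $-ae$ and some radius $a'>0$. Take $t_0=ja$, and keep only the paths with exactly $j$ jumps, all in this cube. They stay in a compact set, on which $\lambda$ is bounded above and below. The $j$-fold convolution of the uniform law on the cube is bounded below within distance $ja'/2$ of $-jae$. So $P_{t_0}(x,\cdot)\ge c\,\mathrm{Leb}$ within distance $ja'/2$ of $x$, and (9) holds for $j$ large.

For TCP, take $t_0=\max J+2$ and a small $\delta>0$. Keep only the paths with exactly $j$ jumps, the first at a time $t\in[1,t_0-\delta]$ and the others separated by gaps smaller than $\delta/j$. These jumps occur above $\kappa^j$, so the density of their times is bounded below. For fixed gaps,
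$$X_{t_0}=\kappa^j(x+t)+t_0-t-\delta',$$
where $\delta'\in[0,\delta]$ does not depend on $t$. For $j$ large and $\delta$ small, this affine function of $t$ covers $J$, which gives (9). ∎

### A.2 Proof of Lemma 2

Since $w$ is bounded below and $u_1<0$ for $\mu$-almost every $u$, there is $\theta<1$ such that $\int e^{u_1}w(y,u)\mu(u)\,du\le\theta$ for all $y$. Let $\mathcal H=\{y:y_1\ge\min_{z\in J}z_1\}$. By Markov's inequality,
$$Q^j(y,\mathcal H)\le\min(1,Ce^{y_1}\theta^j).$$

With $\bar u_i$ the sum of the first $i$ jumps,
$$q_j(y,z)=\int q(y+\bar u_{j-1},z)\prod_{i=1}^{j-1}w(y+\bar u_{i-1},u_i)\,\mu(u_i)\,du_i.$$
For $z\in J$, the derivatives of $q(\cdot,z)$ are bounded and vanish outside $\mathcal H$. Those of $w$ are bounded by $Cw$. A derivative of order $l$ of $q_j(\cdot,z)$ is therefore at most $C_lj^lQ^{j-1}(y,\mathcal H)$. Summing over $j$ gives the bound on $R$, with locally uniform convergence.

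Since $R(\cdot,z)-QR(\cdot,z)=q(\cdot,z)$, equation (1) applied to $R(\cdot,z)$ is the second identity of (2).

For the first, take $f(y)=\psi(y+\tau e)p(y)$. As $\partial p=(\lambda-\lambda(\cdot+\tau e))\,p$, we have
$$\mathcal Af(y)=p(y)\,(\partial\psi-\lambda\psi)(y+\tau e)+\lambda(y)Qf(y).$$
It remains to apply (1) and to note that $\rho(\lambda Qf)=\int f\gamma$. ∎

### A.3 Proof of Lemma 3

Split the indices into at most $CT$ consecutive blocks, all of full length except the last. Let $\Sigma_i$ be the block sums. By A2 and the Markov property, the law of $(\Sigma_i,\Sigma_j)$ is within $Ce^{-c|i-j|}$ of the product of its marginals in total variation.

Integrate the scalar product against the difference of these two measures. The Cauchy–Schwarz inequality gives
$$\big|\mathbb E\langle\Sigma_i,\Sigma_j\rangle-\langle\mathbb E\Sigma_i,\mathbb E\Sigma_j\rangle\big|\le C(\beta/\Delta)^2e^{-c|i-j|/2}.$$
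The sum over $i,j$ is at most $CT\beta^2/\Delta^2$. The average has at least $n/4=T/(4\Delta)$ terms, and the result follows. ∎

### A.4 Proof of Lemma 4

Let $S=\zeta^{(1)}+\dots+\zeta^{(2r+1)}$. The moments of $S$ are bounded, and hence so are those of $K$. For a unit vector $\theta$,
$$\int K\,(\theta\cdot U)^2=\mathbb E\int K_0(v)\,\big(\theta\cdot U(v-S)\big)^2dv.$$
With probability at least $1/2$ we have $|S|\le C$. On this event the inner integral is bounded below, by compactness.

Write $P(z)=P\big((z+S)-\zeta^{(1)}-\dots-\zeta^{(2r+1)}\big)$, and expand it into monomials in $z+S$ and the $\zeta^{(i)}$. Each monomial has degree at most $2r$, so at least one $\zeta^{(i)}$ appears in it only through $z+S$. By exchangeability, we may take this to be the last one.

Thus $P(z)K(z)$ is a finite sum of terms $\mathbb E\Psi(z+\zeta)$, where
$$\Psi(v)=\mathbb E\Big[P_1\big(\zeta^{(1)},\dots,\zeta^{(2r)}\big)\,(P_2K_0)\big(v+\zeta^{(1)}+\dots+\zeta^{(2r)}\big)\Big]$$
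and $P_1,P_2$ are fixed polynomials. Let $\Psi_P$ be the sum of these functions. The integrand and its derivative vanish unless $\sum|\zeta^{(i)}|\ge|v|-1$. The decay then follows from the moment bounds and Markov's inequality. ∎

### A.5 Proof of Corollary 8

We combine Lepski's method [18] with the classical median device (see [9]). The constants of Theorem 7 are uniform for $\alpha\in[\alpha_1,\alpha_2]$, and $\|\cdot\|_{H^\beta(J)}\le C\|\cdot\|_{H^\alpha(J)}$ for $\beta\le\alpha$.

Cut the record into $N=\lceil16\ln T\rceil$ equal pieces. For $\beta$ in the grid of mesh $1/\ln T$ in $[\alpha_1,\alpha_2]$ starting at $\alpha_1$, let $\widehat\lambda_{\beta,i}$ be the estimator of Theorem 7 computed on the $i$-th piece. Only the second half of each piece is used. By A2, up to an error $CNe^{-cT/N}$ in total variation, these halves are independent and stationary.

Let $\lambda\in\mathcal F_\alpha$ and $\beta\le\alpha$. The risk of $\widehat\lambda_{\beta,i}$ is at most $CNv_\beta$. With $r_\beta^2=4CNv_\beta$, define the open set
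$$\mathcal U_\beta=\big\{f\in L^2(I):\ \|f-\widehat\lambda_{\beta,i}\|<r_\beta\text{ for more than half of the }i\big\}.$$
The inequalities of Markov and Hoeffding give $\mathbb P(\lambda\notin\mathcal U_\beta)\le e^{-N/8}\le T^{-2}$.

Let $\widehat\beta$ be the largest grid point such that $\bigcap_{\beta\le\widehat\beta}\mathcal U_\beta$ is nonempty. Take the first element of a fixed dense sequence that lies in this intersection, or $0$ if there is no such grid point, and truncate it to $[0,L]$.

Let $\beta^*$ be the largest grid point not exceeding $\alpha$. With probability at least $1-C/T$, both $\lambda$ and the chosen element belong to $\mathcal U_{\beta^*}$. Two majorities intersect, so their distance is at most $2r_{\beta^*}$.

Finally, $v_{\beta^*}\le Cv_\alpha$. Indeed, the second term of $v_\beta$ is dominated by the first when $\Delta<1/T$, and so is the third when $\sigma^2\Delta<T^{-2}$. In all other cases, moving $\beta$ by $1/\ln T$ changes each term by a bounded factor. ∎

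## References

[1] R. Azaïs and S. Denis. Asymptotic analysis and practical evaluation of jump rate estimators in piecewise-deterministic Markov processes. arXiv:2502.14621, 2025.

[2] R. Azaïs, F. Dufour and A. Gégout-Petit. Non-parametric estimation of the conditional distribution of the interjumping times for piecewise-deterministic Markov processes. *Scand. J. Stat.* 41, 2014.

[3] R. Azaïs and A. Muller-Gueudin. Optimal choice among a class of nonparametric estimators of the jump rate for piecewise-deterministic Markov processes. *Electron. J. Stat.* 10, 2016.

[4] A. Cleynen, B. de Saporta and A. Vernay. Sojourn time estimation in partially observed piecewise deterministic Markov processes – application to myeloma modeling. hal-04702656, 2024.

[5] M. H. A. Davis. *Markov Models and Optimization*. Chapman & Hall, 1993.

[6] A. Delaigle, J. Fan and R. J. Carroll. A design-adaptive local polynomial estimator for the errors-in-variables problem. *J. Amer. Statist. Assoc.* 104, 2009.

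[7] M. Doumic and M. Hoffmann. Individual and population approaches for calibrating division rates in population dynamics: application to the bacterial cell cycle. arXiv:2108.13155, 2021.

[8] M. Doumic, M. Hoffmann, P. Reynaud-Bouret and V. Rivoirard. Nonparametric estimation of the division rate of a size-structured population. *SIAM J. Numer. Anal.* 50, 2012.

[9] D. Hsu and S. Sabato. Loss minimization and parameter estimation with heavy tails. *J. Mach. Learn. Res.* 17, 2016.

[10] T. Fujii. Nonparametric estimation for a class of piecewise-deterministic Markov processes. *J. Appl. Probab.* 50, 2013.

[11] E. Gobet, M. Hoffmann and M. Reiß. Nonparametric estimation of scalar diffusions based on low frequency data. *Ann. Statist.* 32, 2004.

[12] M. Hairer and J. C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI*. Birkhäuser, 2011.

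[13] L. P. Hansen and J. A. Scheinkman. Back to the future: generating moment implications for continuous-time Markov processes. *Econometrica* 63, 1995.

[14] J. Jacod. Multivariate point processes: predictable projection, Radon–Nikodym derivatives, representation of martingales. *Z. Wahrsch. Verw. Gebiete* 31, 1975.

[15] I. M. Johnstone and M. Raimondo. Periodic boxcar deconvolution and Diophantine approximation. *Ann. Statist.* 32, 2004.

[16] N. Krell. Statistical estimation of jump rates for a piecewise deterministic Markov processes with deterministic increasing motion and jump mechanism. *ESAIM Probab. Stat.* 20, 2016.

[17] N. Krell and E. Schmisser. Nonparametric estimation of jump rates for a specific class of piecewise deterministic Markov processes. *Bernoulli* 27, 2021. arXiv:1901.10166.

[18] O. V. Lepskii. Asymptotically minimax adaptive estimation I. *Theory Probab. Appl.* 36, 1991.

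[19] S. P. Meyn and R. L. Tweedie. Stability of Markovian processes III: Foster–Lyapunov criteria for continuous-time processes. *Adv. Appl. Probab.* 25, 1993.

[20] B. Perthame and J. P. Zubelli. On the inverse problem for a size-structured population model. *Inverse Problems* 23, 2007.

[21] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
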